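\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref,url}

\title{Taut fillings in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\proofstart}{{\noindent \bf Proof.\ }}
\newcommand{\note}{{\noindent \bf Note.\ }}
\newcommand{\proofend}{$\quad \qed$\medskip}

\def\ZZ{\mathbf{Z}}
\def\QQ{\mathbf{Q}}
\def\del{\partial}
\def\eps{\varepsilon}
\newcommand{\link}{\mathrm{link}}
\newcommand{\vertices}{\mathrm{Vert}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\Zvol}{\mathrm{Zvol}}
\newcommand{\Qvol}{\mathrm{Qvol}}
\newcommand{\ballvol}{\mathrm{ballvol}}

\begin{document}

\maketitle

\begin{abstract}
A simplicial chain is \emph{taut} if no chain with the same boundary
has smaller $L_1$-norm.
Doyle, Ellison, and Wang proved that taut fillings of a triangulated
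2-sphere are triangulated balls, and left open the case of
higher-dimensional spheres.
We determine, for every $n\geq 2$, which manifolds occur as taut fillings:
a compact oriented PL $(n+1)$-manifold occurs just when it can be built from
handles of index at most $n-1$, and then it occurs as the only taut filling
of its boundary.
Taut fillings of spheres are always simply connected.
But for $n\geq 3$ every taut $(n+1)$-chain is part of a taut
filling of the boundary of some convex polytope,
and the smallest ball bounded by a polytopal $n$-sphere can exceed its taut
filling by a fixed proportion.
For surfaces of genus $g$, the largest multiplicity of a tetrahedron
in a taut filling is exactly $g+1$.
\end{abstract}

\section{Overview}

We work with oriented simplicial chains on an unlimited supply of vertices,
any finite set of which spans a simplex.
Chains are integral unless we say otherwise, and $n\geq 2$ throughout.
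An $(n+1)$-chain $M$ \emph{fills} the $n$-cycle $\del M$.
Write $|M|$ for its $L_1$-norm, and $K(M)$ for its \emph{support},
the complex generated by the simplices with nonzero coefficient.
The least norm of a filling of $X$ is $\Zvol(X)$, or $\Qvol(X)$ if rational
coefficients are allowed, and a filling of least norm is \emph{taut}.
Manifolds and their triangulations are PL.
We identify an oriented triangulated manifold with its fundamental chain,
though for a closed one $\sigma$ we also write $X(\sigma)$.

Doyle, Ellison, and Wang \cite[Theorems 2--4]{dew:taut} showed that when
$\sigma$ is a 2-sphere, a taut filling of $X(\sigma)$ has no repeated
tetrahedron, and its support is a shellable flag 3-ball.
They left open what happens for $n$-spheres with $n\geq 3$.
Our main result, Theorem \ref{manifold}, gives the answer for manifold fillings,
in all dimensions and for all boundaries:
\begin{quote}
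\emph{A compact oriented $(n+1)$-manifold has a taut triangulation
if and only if it has a handle decomposition with all indices at most $n-1$.
In that case it has a triangulation that is the only taut filling of its
boundary, over $\ZZ$ and over $\QQ$.}
\end{quote}
For $n=2$ these manifolds are the handlebodies,
and the only one bounded by a sphere is the ball.
For $n=3$ they include the punctured complex projective plane.
For $n\geq4$, the connected ones bounded by a sphere are exactly the punctured
simply connected closed manifolds.
Whenever the boundary is a sphere we can make it \emph{polytopal},
that is, isomorphic to the boundary complex of a convex polytope.

Taut fillings of spheres need not be manifolds.
They are always simply connected (Theorem \ref{peel}),
but for $n\geq3$ there is no local restriction on them beyond tautness itself.
Theorem \ref{universal} says that for any $n$-cycle $X$ there are a
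polytopal sphere $\sigma$ and a chain $E$ such that
\[
\{\text{taut fillings of } X(\sigma)\}
=\{\text{taut fillings of } X\}+E .
\]
So multiplicities are unbounded.
For surfaces they are bounded, sharply, by one more than the genus
(Theorem \ref{genus}).
It follows that $S^2$ is the only closed connected oriented manifold of
dimension at least 2 whose taut fillings never repeat a simplex.

For an $n$-sphere $\sigma$, let $\ballvol(\sigma)$ be the least number of
$(n+1)$-simplices in a simplicial ball with boundary $\sigma$.
By \cite{dew:taut}, $\ballvol=\Zvol$ when $n=2$.
For each $n\geq3$ we find arbitrarily large polytopal spheres with
$\ballvol\geq(1+c_n)\Zvol$, where $c_n>0$ (Theorem \ref{gap}).

Our examples are large, and we have not found the smallest ones,
or the best constant $c_n$.

\section{Background}

The subject goes back to Sleator, Tarjan, and Thurston \cite{stt},
who bounded the rotation distance between binary trees by counting the
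tetrahedra needed to fill a 2-sphere.
They suggested getting lower bounds by linear programming duality,
that is, from cochains with bounded coboundary.
This was carried out by Mathieu and Thurston and by Doyle, Ellison, and Wang
(see \cite{dew:filling}), and Ellison \cite{ellison} developed it for cycles of
any dimension.
It is remarked in \cite[Section 8]{dew:filling} that for surfaces of positive
genus there is no guarantee that a minimal filling is a manifold.

We borrow three ideas from this work.
One is the cochain bound.
Another is the count in \cite{dew:filling,dew:taut} that produces a simplex
with two faces on the boundary.
The third is to compare fillings by mapping some vertices onto others,
as in the normalization lemma of \cite{stt},
the splitting theorem of \cite{dew:taut},
and Pournin's vertex deletions \cite{pournin}.
The new tool is a converse to the count.
A simplex with two free faces can be subdivided so that it is
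forced into every taut filling, whatever the rest of the boundary may be
(Proposition \ref{gadget}).

The closest relative of Theorem \ref{manifold} that we know is due to
Adiprasito and Benedetti \cite{ab}:
a PL $d$-manifold can be built from handles of index at most $k$ just when it has a
triangulation with all $(d-k-1)$-faces on the boundary.
That theorem does not concern minimality, and we do not use it.
To make spheres polytopal we adapt an argument of
Adiprasito and Izmestiev \cite{ai}.
For regular neighborhoods and handles see \cite{rs},
and for polytopes see \cite{ziegler}.

\section{Peeling}

View a chain as a multiset of oriented simplices, and write $U\subset M$ for
a sub-multiset.
Let $\deg(x,X)$ count the simplices of $X$ containing the vertex $x$.
We write $*$ for the join.
A \emph{facet} of a simplex is a face of codimension one,
oriented as in its boundary.
We use these facts from \cite[Propositions 1, 2, 4]{dew:taut}.
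If $M$ is taut, then every $U\subset M$ is taut,
every vertex of $M$ is a vertex of $\del M$, and
\begin{equation}\label{cone}
|M|\leq|\del M|-\deg(x,\del M)\quad\text{for every vertex } x .
\end{equation}
In particular a nonzero taut chain has $|M|<|\del M|$.

Call a facet of $t\in M$ \emph{exposed} if it has positive coefficient
in $\del M$.

\begin{prop}\label{exposed}
A nonzero taut chain $M$ contains a simplex with at least two exposed facets.
If $t$ has multiplicity $m\geq1$ in $M$ and $M\neq mt$,
there is such a simplex other than $t$.
\end{prop}

\proofstart
The first claim holds because $|M|<|\del M|$.
For the second, let $k_i$ be the number of copies of the $i$th facet of $t$
in $\del M$, capped at $m$, and let $k=\sum k_i$.
If every other simplex has at most one exposed facet, then
\[
|\del M|\leq k+|M|-m .
\]
The vertex of $t$ opposite the $i$th facet has degree at least $k-k_i$ in
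$\del M$, so (\ref{cone}) gives $k_i=m$ for every $i$.
Then $|\del(M-mt)|=|\del M|-k\leq|M-mt|$,
which is impossible since $M-mt$ is taut and nonzero.
\proofend

\begin{theorem}\label{peel}
If $M$ is taut, $K(M)$ can be built from $K(\del M)$ by elementary expansions
and by attaching simplices of dimension at least 2 along their boundaries.
In particular, a taut filling of a triangulated $n$-sphere has simply connected
support.
\end{theorem}

\proofstart
List the simplices of $M$ as $t_1,t_2,\ldots$ so that $t_i$ has two exposed
facets in the taut chain $M-t_1-\cdots-t_{i-1}$.
Say these omit the vertices $a$ and $b$.
Both facets lie in the complex
$L=K(\del M)\cup t_1\cup\cdots\cup t_{i-1}$,
so every face of $t_i$ missing from $L$ contains the edge $ab$.
If $ab\notin L$, then $L\cup t_i$ collapses to $L$.
If $ab\in L$, the missing faces have dimension at least 2,
and we attach them in order of dimension.
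\proofend

\section{Patches}

Fix a vertex $x$, the \emph{anchor}, and a finite set $I$ of \emph{new} vertices,
with $x\notin I$.
Call a simplex \emph{deep} if it has at least two vertices in $I\cup\{x\}$.
An $(n+1)$-chain $E$ with nonzero coefficients $\pm1$ is a \emph{patch} if:
\begin{enumerate}
\item
each simplex of $E$ contains $x$, meets $I$,
and has a deep facet lying in no other simplex of $E$;
\item
there is a rational $n$-cochain $\phi$, vanishing on simplices that are not deep,
such that $\delta\phi=1$ on the oriented simplices of $E$, and
$|\delta\phi|<1$ on every $(n+1)$-simplex outside $K(E)$.
\end{enumerate}
Let $\pi$ be the chain map that sends the vertices of $I$ to $x$ and fixes
all others. It kills every deep simplex.

\begin{prop}\label{patch}
Let $E$ be a patch and $X$ an $n$-cycle with no vertex in $I$.
Let $N$ be a rational filling of $X+\del E$, and $N_1$ its deep part.
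Then $\pi N$ fills $X$, and
\[
|N|\geq|\pi N|+|N_1|,\qquad |N_1|\geq|E| .
\]
If $|N_1|=|E|$ then $N_1=E$.
\end{prop}

\proofstart
We have $\pi X=X$, $\pi E=0$, and $\pi N=\pi(N-N_1)$,
which gives the first two claims.
A simplex that is not deep has no deep facet, so $\delta\phi$ vanishes on it.
Also $\phi(X)=0$. Hence
\[
|N_1|\geq\delta\phi(N_1)=\delta\phi(N)=\phi(X+\del E)=|E| .
\]
Equality forces $N_1$ to be supported on the simplices of $E$.
In that case take $t\in E$, and a deep facet of $t$ lying in no other simplex
of $E$.
This facet lies in no other simplex of $N$, and not in $X$.
Comparing its coefficients in $\del N$ and $\del E$ shows that $t$
has coefficient 1 in $N$.
\proofend

Call a sum of patches $E=E_1+\cdots+E_k$ \emph{forced} if no new vertex of $E_i$
occurs in $E_1,\ldots,E_{i-1}$.
Call it \emph{forced over $X$} if, besides, no new vertex of any $E_i$ occurs
in $X$.

\begin{corollary}\label{force}
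If $E$ is forced over $X$, the taut fillings of $X+\del E$ are exactly the
chains $M+E$ with $M$ a taut filling of $X$, and $|M+E|=|M|+|E|$.
This holds over $\ZZ$ and over $\QQ$.
In particular, a forced chain is the only taut filling of its boundary.
\end{corollary}

\proofstart
By induction we may take $E$ to be one patch.
Let $M$ be a taut filling of $X$.
By Proposition \ref{patch}, every filling $N$ of $X+\del E$ has
$|N|\geq|M|+|E|$, and $M+E$ attains this bound.
If $N$ attains it then $N_1=E$, so $N-E$ fills $X$ with norm $|M|$.
\proofend

\begin{prop}\label{single}
Any $(n+1)$-simplex is a patch, with any one vertex as its only new vertex
and any other as its anchor.
\end{prop}

\proofstart
Give $\phi$ the value $1/n$ on the $n$ facets containing both vertices,
and $0$ elsewhere.
No other $(n+1)$-simplex contains two of these facets, and $1/n<1$.
\proofend

\section{Inflation}

Now we make a patch out of a simplex all of whose vertices are already in use.

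\begin{prop}\label{gadget}
For each $j\geq1$ there is a triangulation $D$ of the $j$-simplex $\tau$,
not subdividing $\del\tau$, with the following property.
If $F$ is a simplex disjoint from $D$, with $n+1-j\geq2$ vertices,
then $F*D$ is a patch whose new vertices are the interior vertices of $D$.
We can take $D$ to be a Schlegel diagram of a simplicial polytope.
\end{prop}

\proofstart
Put $\ell=7j+20$ and $\eps=1/(2\ell)$.
Let $Y$ be the barycentric subdivision of the boundary of a
$(j+1)$-dimensional polytope with very many faces.
Call its $j$-simplices \emph{cells} and its $(j-1)$-simplices \emph{ridges}.
We need three properties of $Y$.
\begin{enumerate}
\item
$Y$ is flag.
So a simplex of dimension $j$ or $j+1$ that is not in $Y$ has at most two facets
in $Y$, since three facets would contain all its edges.
\item
Each ridge $r$ has a vertex $z$ such that $\link(r\setminus z,Y)$ is a cycle of
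length at least 6.
Indeed $r$ is a chain of faces omitting one dimension,
and we can take $z$ to be its member of an adjacent dimension.
\item
The dual graph of $Y$ is bipartite and $(j+1)$-regular.
Since $Y$ is polytopal, it is $(j+1)$-connected by Balinski's theorem.
\end{enumerate}
Choose a cell $\tau$ and let $D$ consist of all the others,
oriented so that $\del D=\del\tau$.
Call the $j+1$ neighbors of $\tau$ \emph{outer} cells.
No two of them are adjacent.
An outer cell has one new vertex, and the other cells of $D$ have at least two.

We define cochains $\gamma,\beta,\alpha$ of degrees $j-1,j,j$.
They vanish except where a value is specified.

As $Y$ is large, it has $j+1$ cells at distance more than $\ell$ from $\tau$
in the dual graph.
By Menger's theorem they are joined to $\tau$ by paths that are disjoint except at
$\tau$, one through each outer cell.
Send a flow of $\frac12-4\eps$ out of each outer cell along its path,
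away from $\tau$, and let the next $\ell$ cells absorb equal shares.
This flow is a cochain $\gamma$, supported on ridges with a new vertex,
such that $|\gamma|\leq\frac12-4\eps$ and
\[
\delta\gamma=\tfrac12-4\eps\ \text{ on outer cells},\qquad
-\eps\leq\delta\gamma\leq0\ \text{ on the other cells of } D .
\]

Let $\beta=\frac12-\eps$ on the cells of $D$ that are not outer.

Let $\alpha=1-\beta-\delta\gamma$ on the cells of $D$.
This is $\frac12+4\eps$ on outer cells,
and between $\frac12+\eps$ and $\frac12+2\eps$ on the rest.
We also give $\alpha$ some values off $Y$.
A ridge $r$ lies in two cells $r\cup p$ and $r\cup q$,
which span a $(j+1)$-simplex $u_r$.
The only edge of $u_r$ missing from $Y$ is $pq$.
If $r\not\subset\tau$, orient $u_r$ so that both cells occur positively in its
boundary, choose $z$ as in property 2,
and put $\alpha=-7\eps$ on the facet $s_r=u_r\setminus z$.
This facet contains $p$ and $q$, so it is not in $Y$, and it has a new vertex.
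It lies in no $u_{r'}$ with $r'\neq r$.
For the missing edge of $u_{r'}$ would be $pq$,
making $r'=(r\setminus z)\cup z'$ with $z'$ a second common neighbor of $p$ and
$q$ in the cycle $\link(r\setminus z,Y)$, and there is none.
So $\alpha$ is well defined.

We claim that
\begin{equation}\label{bounds}
|\delta\alpha|<1,\qquad|\delta\beta|<1,\qquad
|\alpha+\beta+\delta\gamma|<1\ \text{ off the cells of } D .
\end{equation}
If $r\not\subset\tau$, at most one of its two cells is outer, so
$0<\delta\alpha(u_r)\leq1+6\eps-7\eps$.
If $r\subset\tau$ then $|\delta\alpha(u_r)|=\frac12+4\eps$.
Any other $(j+1)$-simplex contains at most one cell, so there
\[
|\delta\alpha|\leq\tfrac12+4\eps+7(j+2)\eps<1 .
\]
By property 1, $|\delta\beta|\leq1-2\eps$.
Finally, $\alpha+\beta+\delta\gamma$ vanishes on $\tau$,
and on a $j$-simplex outside $Y$ its absolute value is at most
$7\eps+2(\frac12-4\eps)<1$. This proves (\ref{bounds}).

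Suppose first that $F=[x,y]$, and take $x$ as the anchor.
For simplices $\rho,r$ containing neither $x$ nor $y$, put
\[
\phi(x*\rho)=-\alpha(\rho),\qquad
\phi(y*\rho)=\beta(\rho),\qquad
\phi([x,y]*r)=\gamma(r),
\]
and let $\phi$ vanish on simplices containing neither $x$ nor $y$.
Then $\phi$ is supported on deep simplices, and
\[
\delta\phi([x,y]*\rho)=(\alpha+\beta+\delta\gamma)(\rho),\quad
\delta\phi(x*u)=\delta\alpha(u),\quad
\delta\phi(y*u)=-\delta\beta(u).
\]
So (\ref{bounds}) gives the second condition for a patch.
If $F=F_0*[x,y]$, use instead the cochain that takes $F_0*s$ to
$(-1)^{|F_0|}\phi(s)$ and vanishes on simplices not containing $F_0$.
Its coboundary takes $F_0*s$ to $\delta\phi(s)$ and vanishes elsewhere.
For the first condition, the facet of $F*\rho$ omitting $y$ is deep,
and lies in no other simplex of $F*D$.
\proofend

To \emph{inflate} a simplex $\tau$ of positive dimension, in a chain or a complex,
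is to replace every $G*\tau$ by $G*D$,
where the interior vertices of $D$ have not been used before.
Inflation is a subdivision, and it commutes with $\del$.

Suppose the vertices are divided into \emph{coarse} and \emph{fine} ones,
so that each simplex has a coarse part and a fine part.
Vertices created by inflation will be fine.
Call an $(n+1)$-chain with nonzero coefficients $\pm1$ \emph{thin} if each of its
simplices has at least two coarse vertices and at least one fine vertex,
and no two have the same fine part.

\begin{prop}\label{thin}
Finitely many inflations of fine simplices turn a thin chain into a forced chain,
all of whose new vertices are fine.
\end{prop}

\proofstart
The simplices with just one fine vertex are patches by
Proposition \ref{single}, and none contains the new vertex of another.
List these first.

Now take $j=1,2,\ldots$ in turn.
Assume that the simplices not yet listed form a thin chain,
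with all fine parts of dimension at least $j$.
For each such simplex $F*\tau$ whose fine part $\tau$ has dimension $j$,
inflate $\tau$, and add the patch $F*D$ to the list.
The only other simplices affected are those whose fine part properly contains
$\tau$.
Each of these is cut into pieces with the same coarse part,
whose fine parts subdivide its fine part.
So the patches already listed are unchanged, the remainder is still thin,
and after stage $j$ its fine parts have dimension more than $j$.
\proofend

\section{Coning}

Let $S$ be a subcomplex of a triangulated manifold $T$.
To \emph{derive $T$ modulo $S$} is to star every simplex $G\notin S$ at an
interior point $b_G$, in order of decreasing dimension.
This makes $S$ a full subcomplex.

Suppose $S$ is already full, and has lower dimension than $T$.
Star only the simplices that meet $S$ without belonging to it.
The closed simplices that now meet $S$ form its \emph{derived neighborhood},
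which is a regular neighborhood.
Its top simplices have the form
\begin{equation}\label{nbhd}
(G_0\cap S)*[b_{G_0},\ldots,b_{G_k}],\qquad G_0\subset\cdots\subset G_k .
\end{equation}
Call the vertices of $S$ coarse and the $b_G$ fine.
Both parts of (\ref{nbhd}) are nonempty,
and the fine part determines the coarse part.

The next result says that the cone on any connected manifold is forced,
once we subdivide and remove a ball.

\begin{prop}\label{puncture}
Let $V$ be a compact connected oriented triangulated $n$-manifold,
and $v$ a vertex not in $V$.
There are a subdivision $V'$ of $V$, leaving $\del V$ intact,
and an $n$-ball $Q$ that is a subcomplex in the interior of $V'$,
such that $v*(V'-Q)$ is forced.
All its new vertices are created by the subdivision.
\end{prop}

\proofstart
Choose a spanning tree of the dual graph of $V$.
Let $Z$ be the $(n-1)$-skeleton of $V$ without the $(n-1)$-simplices that
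the tree crosses. It contains $\del V$.
Derive $V$ modulo $Z$.
The added vertices span a copy of the tree.
Starring the simplices that meet both $Z$ and the tree divides $V$ into their
derived neighborhoods $P$ and $Q$.
As a regular neighborhood of a tree in the interior, $Q$ is a ball.

Declare $v$ and the vertices of $Z$ coarse, and the other vertices of $P$ fine.
By (\ref{nbhd}), $v*P$ is thin.
Apply Proposition \ref{thin}, performing the inflations throughout $V$.
They do not touch $Z$.
\proofend

\section{Cylinders}

Let $B$ be a closed oriented triangulated $n$-manifold.
Triangulate $B\times[0,1]$ with $B$ at the bottom and its barycentric subdivision
$\sd B$ at the top, by coning each prism $G\times[0,1]$ from the barycenter $b_G$
of its top, in order of increasing dimension.
The fundamental chain is
\[
H=\sum\pm\,G_i*[b_{G_i},\ldots,b_{G_n}],\qquad \del H=\sd B-B,
\]
summed over $0\leq i\leq n$ and all chains of faces
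$G_i\subset\cdots\subset G_n$ with $\dim G_k=k$.
Let $H_+$ consist of the terms with $i\geq1$.
With the bottom vertices coarse and the top vertices fine, $H_+$ is thin.

A \emph{labelling} $\lambda$ of $B$ assigns to each vertex of $B$ some vertex,
other than the $b_G$. It induces a chain map, also written $\lambda$.
Call it \emph{connected} if the vertices with any given label span a connected
subcomplex.

\begin{prop}\label{label}
If $\lambda$ is a connected labelling of $B$, there is a chain $E$,
forced over $\lambda B$, such that $\lambda B+\del E=X(\sigma)$ for a
triangulation $\sigma$ of the manifold $B$.
\end{prop}

\proofstart
Apply $\lambda$ to the bottom vertices of $H$. This gives
\[
\lambda H=\lambda H_++\sum_v v*V_v,\qquad \del\,\lambda H=\sd B-\lambda B .
\]
Here $v$ runs over the labels, and $V_v$ is the union of the closed stars in
$\sd B$ of the vertices labelled $v$.
It is a regular neighborhood of the subcomplex they span,
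hence a connected $n$-manifold.
The $V_v$ have disjoint interiors.

In $\lambda H_+$ the terms with a repeated label vanish, and what remains is thin.
Inflate it to a forced chain $E_0$,
performing the same inflations in $\sd B$ and the $V_v$.
Then apply Proposition \ref{puncture} to each $V_v$, and put
\[
E=E_0+\sum_v v*(V_v'-Q_v) .
\]
This is forced, and no label is a new vertex.
Writing $B'=\sum V_v'$, which is a subdivision of $B$, we get
\[
\lambda B+\del E=B'-\sum_v Q_v+\sum_v v*\del Q_v .
\]
The right side is $B'$ with each ball $Q_v$ replaced by a cone on its boundary.
\proofend

\begin{prop}\label{polytope}
Let $\sigma$ be a triangulated $n$-sphere.
There is a forced chain $E$, whose new vertices have not been used before,
such that $X(\sigma)+\del E=X(\sigma')$ with $\sigma'$ polytopal.
If $\sigma$ is the boundary of an oriented triangulated manifold $K$,
then $K+E$ is a triangulation of the same manifold.
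\end{prop}

\proofstart
Take $B=\sigma$ above.
Adding $H_+$ amounts to gluing on, for each face $G$ of positive dimension in
decreasing order, the cone from $b_G$ over the current star of $G$.
Each step glues a ball to $K$ along an $n$-ball in its boundary,
so the manifold is unchanged.
The new boundary is a derived subdivision of $\sigma$.
Now inflate $H_+$ to a forced chain.
Call this whole operation a \emph{round}.
On the boundary, a round is a derived subdivision followed by inflations,
and geometrically we may place each $b_G$ anywhere inside $G$.

It remains to make $\sigma$ polytopal in finitely many rounds.
We follow the method of \cite{ai}.
Suppose $\sigma$ is realized linearly in a Euclidean space, and fix a hyperplane.
Put $b_G$ on the hyperplane whenever $G$ has vertices strictly on both sides.
After this round every simplex lies weakly on one side,
and later rounds preserve this.
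So in finitely many rounds we can achieve this for any finite set of hyperplanes,
and hence refine any given linear subdivision of $\sigma$.

In particular we can reach a sphere $\sigma_1$ that is a linear subdivision
of the boundary of an $(n+1)$-simplex centered at the origin.
View it as a complete simplicial fan.
Let $h=\sum|l|$, summed over linear forms $l$ defining the hyperplanes spanned by
the walls of this fan.
Further rounds give a fan $\sigma'$ on whose cones $h$ is linear.
The function $h$ is convex, is positive away from the origin,
and is strictly convex across each wall of $\sigma'$ lying in a wall of $\sigma_1$.

We got from $\sigma_1$ to $\sigma'$ by stellar subdivisions and inflations.
Each such move comes with a function that is linear on the cones it produces and
strictly convex across the walls it creates inside old cones.
Namely, take the value $0$ at old vertices, and at the added vertices take $-1$
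for a stellar subdivision, or the convex heights of the Schlegel diagram for an
inflation.
Let $g$ be the sum of these functions, in order,
with rapidly decreasing positive weights.
Then $g$ is strictly convex across every wall of $\sigma'$ not lying in a wall
of $\sigma_1$.
For small $\eta>0$, the function $h+\eta g$ is strictly convex across all walls,
and $\{h+\eta g\leq1\}$ is a polytope with boundary complex $\sigma'$.
\proofend

\section{Filling with a manifold}

\begin{theorem}\label{manifold}
Let $n\geq2$. For a compact oriented $(n+1)$-manifold $W$,
the following are equivalent.
\begin{enumerate}
\item
Some triangulation of $W$ is taut.
\item
$W$ has a handle decomposition with all indices at most $n-1$.
\item
Some triangulation of $W$ is forced, and so is the only taut filling of its
boundary, over $\ZZ$ and over $\QQ$.
\end{enumerate}
If $\del W$ is a sphere, the boundary of the triangulation in 3 can be taken
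polytopal.
\end{theorem}

\proofstart
Clearly 3 implies 1.

Assume 1.
Take regular neighborhoods in $W$ of the successive subcomplexes in
Theorem \ref{peel}.
The first is a collar of $\del W$ and the last is $W$.
An expansion does not change the neighborhood up to homeomorphism,
and attaching a $k$-simplex adds a $k$-handle \cite[Chapters 3 and 6]{rs}.
So $W$ is built on its boundary from handles of index at least 2.
The dual decomposition gives 2.

Assume 2.
Collapsing the handles to their cores shows that $W$ is a regular neighborhood of a
polyhedron $S$ of dimension at most $n-1$ in its interior.
Triangulate $W$ with $S$ as a full subcomplex, and let $N\cong W$ be the derived
neighborhood of $S$.
Sort the simplices (\ref{nbhd}) of $N$ by their coarse parts:
\[
N=N_++\sum_{v\in\vertices(S)}v*V_v ,
\]
where $N_+$ consists of those with at least two coarse vertices.
Then $N_+$ is thin.
The complex $V_v\subset\del N$ is what remains of the $n$-sphere $\link(v,N)$
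when we remove the interior of a regular neighborhood of $\link(v,S)$.
So it is an $n$-manifold, and it is connected because $\link(v,S)$ has dimension
at most $n-2$.
The $V_v$ have disjoint interiors.

Inflate $N_+$ to a forced chain $E_0$, performing the inflations throughout $N$.
Then apply Proposition \ref{puncture} to each $V_v$. The chain
\[
K=E_0+\sum_v v*(V_v'-Q_v)
\]
is forced.
It is obtained from a subdivision of $N$ by removing the disjoint balls $v*Q_v$,
each of which meets $\del N$ in the $n$-ball $Q_v$.
Such a removal does not change the PL homeomorphism type \cite[Chapter 3]{rs}.
So $K$ triangulates $W$, which gives 3.
The last claim follows from Proposition \ref{polytope}.
\proofend

\begin{corollary}\label{closed}
Let $V$ be a closed connected oriented $(n+1)$-manifold,
and $W$ the complement of an open ball in $V$.
Then $W$ is a taut filling of some triangulated $n$-sphere if and only if
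$V$ has a handle decomposition with no 1-handles.
In that case $W$ is the only taut filling of some polytopal $n$-sphere.
For $n\geq4$ the condition is just that $V$ be simply connected.
\end{corollary}

\proofstart
Turn the decomposition in Theorem \ref{manifold} upside down,
with the missing ball as the only 0-handle.
For the last claim, a closed PL manifold of dimension at least 5 has a
decomposition with one 0-handle and no 1-handles just when it is simply connected
\cite{wall}.
\proofend

For example, $V=S^2\times S^{n-1}$ qualifies for every $n\geq3$,
and $\mathbf{CP}^2$ qualifies for $n=3$.
So these punctured manifolds are the only taut fillings of certain spheres,
which therefore have no taut filling by a ball.
Whether all simply connected closed 4-manifolds qualify is the question about
1-handles in Problem 4.18 of Kirby's list \cite{kirby}.

\medskip
\note
For $n\geq3$, even a unique taut filling that is a ball need not be
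flag or shellable.
Take a 3-sphere $\Sigma$ containing a knotted cycle $C$ of three edges,
and a simplex $F$ with $n-2$ vertices.
Run the proof above on the ball $F*\Sigma$, with a collar added outside,
and the collapsible complex $S=F*C$.
In the resulting ball $K$, the cycle $C$ bounds no triangle.
The link of $F$ is a 3-sphere or 3-ball in which $C$ is still knotted.
Such a complex is not shellable, by Hachimori and Ziegler \cite{hz},
and so neither is $K$.

\section{Filling a triangulation of the $n$-sphere}

\begin{theorem}\label{universal}
Let $n\geq3$, let $X$ be any $n$-cycle, and let $B$ be any closed connected
oriented $n$-manifold.
There are a triangulation $\sigma$ of $B$ and a chain $E$ such that,
over $\ZZ$ and over $\QQ$, the taut fillings of $X(\sigma)$ are exactly the chains
$M+E$ with $M$ a taut filling of $X$, and $|M+E|=|M|+|E|$.
If $B=S^n$ we can take $\sigma$ polytopal.

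Consequently an $(n+1)$-chain is a subchain of a taut filling of some triangulated
$n$-sphere if and only if it is taut.
\end{theorem}

\proofstart
By Propositions \ref{label} and \ref{polytope} and Corollary \ref{force},
it is enough to find a triangulation of $B$ and a connected labelling with
$\lambda B=X$.

Write $X=s_1+\cdots+s_k$ as a sum of oriented simplices.
Triangulate $B$ finely enough that it has disjoint $n$-simplices
$\tau_1,\ldots,\tau_k$, and label their vertices so that $\lambda\tau_i=s_i$,
where $\tau_i$ is oriented as in $B$.
Let $L$ be their union. Its complement is connected.

We enlarge $L$ by arcs.
Suppose two vertices $a,b$ of the $\tau_i$ have the same label and have not yet
been joined.
Derive $B$ modulo $L$.
Now $L$ is full, so the vertices outside $L$ span a deformation retract of
$B\setminus L$, which is connected.
Both $a$ and $b$ have neighbors outside $L$.
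So they are joined by a simple edge path that meets $L$ only at its ends.
Add this path to $L$, and give its vertices the label of $a$.
Since $n\geq3$, the complement of $L$ is still connected.

When all such pairs have been joined, derive modulo $L$ once more,
and give all vertices outside $L$ a single label $p\notin\vertices(X)$.
This labelling is connected.
The only $n$-simplices with no vertex labelled $p$ are the $\tau_i$.
So $Y=\lambda B-X$ is a cycle all of whose simplices contain $p$,
and hence $Y=\del(p*Y)=0$.
\proofend

\begin{corollary}\label{bad}
For any $n\geq3$ and $m\geq1$ there is a polytopal $n$-sphere whose unique taut
filling has a simplex of multiplicity $m$, an $n$-simplex lying in at least $m$
distinct $(n+1)$-simplices, and a clique on $n+3$ vertices.
\end{corollary}

\proofstart
For an $(n+1)$-simplex $t$, the chain $mt$ is the only taut filling of $m\,\del t$,
since a taut filling uses no other vertices.
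Add simplices one at a time, each with a vertex not used before:
$m$ of them through a fixed $n$-simplex, and one through each pair from a fixed
set of $n+3$ vertices.
By Proposition \ref{single} and Corollary \ref{force},
the result is the only taut filling of its boundary.
Apply Theorem \ref{universal} to that boundary.
\proofend

\section{Surfaces}

In dimension 2 the genus limits repetition.
The case $g=0$ of the next theorem is part of \cite[Theorem 2]{dew:taut}.

\begin{theorem}\label{genus}
In a taut filling of a closed connected oriented triangulated surface of genus
$g$, every tetrahedron has multiplicity at most $g+1$.
For each $g$ there is such a surface whose unique taut filling attains this bound.
\end{theorem}

\proofstart
Let $M$ be a taut filling of the surface $\sigma$,
and let $t$ have multiplicity $m$ in $M$.
By Proposition \ref{exposed} we can peel $M$ down to $mt$.
Reversing the order, we build $M$ from $mt$ by adding tetrahedra one at a time,
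each having at most two facets that cancel against the current boundary.

As we build, we keep the chain partitioned into \emph{pieces},
with no cancellation between the boundaries of different pieces.
At first $mt$ is the only piece.
When we add $u$, choose for each cancelling facet a piece whose boundary contains
its opposite, and merge $u$ with the chosen pieces.
For a piece $U$ put
\[
c(U)=\tfrac12|\del U|-|\vertices(U)|+2 .
\]
Then $c(mt)=2m-2$. There are four cases.
\begin{enumerate}
\item
No facet cancels. Then $u$ is a piece by itself, with $c=0$.
\item
One facet cancels. Then $|\del U|$ grows by 2 and $U$ gains at most one vertex,
so $c$ does not decrease.
\item
Two facets cancel against one piece.
Then $|\del U|$ and $\vertices(U)$ are unchanged, and so is $c$.
\item
Two facets cancel against different pieces $U_1,U_2$.
These share at least two vertices and between them contain all the vertices of
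$u$, so the merged piece has $c\geq c(U_1)+c(U_2)$.
\end{enumerate}
So every piece has $c\geq0$, and the piece containing $mt$ has $c\geq2m-2$.
At the end each piece is taut, so its boundary is a nonzero cycle contained in
$X(\sigma)$, and must be all of $X(\sigma)$.
Thus $M$ is a single piece.
It has the same vertices as $\sigma$, so $2m-2\leq c(M)=2-\chi(\sigma)=2g$.

For sharpness, take a cyclic $(g+1)$-fold cover of the boundary of a tetrahedron
$t$, totally branched at the four vertices.
Its Euler characteristic is $4-2(g+1)$, so it has genus $g$.
Lift the cells of $\del t$, and let $B$ be the barycentric subdivision of the
resulting cell complex.
Order the four vertices, and label each barycenter by the least vertex of its cell.
Every other vertex with label $v$ is adjacent to the one vertex lying over $v$,
so the labelling is connected.
It has $\lambda B=(g+1)\del t$.
Apply Proposition \ref{label} and Corollary \ref{force}.
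\proofend

Together with Theorem \ref{universal} this gives:

\begin{corollary}
Among closed connected oriented manifolds of dimension at least 2,
only $S^2$ has the property that no taut filling of any triangulation repeats a
simplex.
\proofend
\end{corollary}

\section{The cost of a ball}

To compare $\ballvol$ with $\Zvol$ we need to control fillings that are nearly taut.

\begin{prop}\label{stable}
Let $E$ be forced, and let $N$ be an integral filling of $\del E$ with
$|N|=|E|+e$.
There is a set of at most $e$ vertices such that every simplex of $E$ avoiding this
set has the same coefficient in $N$ as in $E$.
\end{prop}

\proofstart
Induct on the number of patches; with none there is nothing to prove.
Write $E=E'+E_k$, where $E_k$ is the last patch and has anchor $x$.
Apply Proposition \ref{patch} with $X=\del E'$.
If $N_1=E_k$, then $N-E_k$ fills $\del E'$ with norm $|E'|+e$,
and we apply the induction hypothesis to it.
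Otherwise $|N_1|\geq|E_k|+1$, so $\pi N$ fills $\del E'$ with norm at most
$|E'|+e-1$.
Take the set given by induction for $\pi N$, and add $x$ to it.
This works because every simplex of $E_k$ contains $x$,
while a simplex of $E'$ that avoids $x$ has the same coefficient in $N$ as in
$\pi N$.
\proofend

\begin{theorem}\label{gap}
For each $n\geq3$ there are a constant $c_n>0$ and polytopal $n$-spheres
$\sigma_1,\sigma_2,\ldots$ such that
\[
\ballvol(\sigma_k)\geq\Zvol(\sigma_k)+k\geq(1+c_n)\Zvol(\sigma_k) .
\]
\end{theorem}

\proofstart
By Theorem \ref{manifold}, punctured $S^2\times S^{n-1}$ has a forced triangulation
$K$ with polytopal boundary.
This manifold does not embed in an $(n+1)$-ball,
because its interior contains two spheres with intersection number 1.

Take $k$ disjoint copies of $K$, and join each to the next by a tube,
using different boundary simplices for different tubes.
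To join $[a_0,\ldots,a_n]$ to $[b_0,\ldots,b_n]$, matched so as to respect
orientations, use the prism with simplices
$[a_0,\ldots,a_i,b_i,\ldots,b_n]$, and inflate each edge $a_ib_i$.
That edge lies in only one simplex of the prism,
so by Proposition \ref{gadget} the tube is a sum of patches.
Hence the whole chain $E$ is forced.

Let $\sigma_k$ be its boundary.
The tubes are stacked balls, so $\sigma_k$ is a connected sum of polytopal spheres,
and is polytopal.
Also $\Zvol(\sigma_k)=|E|\leq k/c_n$ for a constant $c_n>0$ independent of $k$.

Suppose a simplicial ball with boundary $\sigma_k$ had fewer than $|E|+k$ top
simplices.
Apply Proposition \ref{stable} to its fundamental chain.
The exceptional set has fewer than $k$ vertices, so it misses some copy of $K$.
That copy is then a subcomplex of the ball, which is impossible.
\proofend

\end{document}
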